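\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{definition}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{out}{Outline}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Zt}{\widehat{\mathbb Z}_2}
\newcommand{\RP}{\mathbb RP}
\newcommand{\A}{\mathcal A}
\newcommand{\st}{\mathrm{st}}

\begin{document}
\title[Poincar\'e duality and periodicity]{Poincar\'e duality and periodicity\\ away from the powers of two}
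\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein and Richter proved that the spine of a stably parallelizable Poincar\'e complex is again a spine after a suitable power of two suspensions. For highly connected complexes we remove the parallelizability hypothesis in all large dimensions that are not close to a power of two. It follows that a finite complex is periodic if and only if one of its suspensions is quadratically self dual.

We also show that the period found by Klein and Richter is optimal, and that the dimensions near powers of two are true exceptions. The main step is an extension of Freudenthal's theorem by any fixed number of degrees, valid away from the powers of two.
\end{abstract}
\maketitle

\section{Introduction}

A connected Poincar\'e complex $X$ of dimension $d\ge 3$ has the form $K\cup_\beta D^d$ with $\dim K<d$ \cite[2.4]{Wall}. The complex $K$ is called the \emph{spine} of $X$. Hodgson \cite{Hodgson} asked whether the suspension of a spine is a spine. This led Klein and Richter \cite{KR1,KR2} to the following problem.

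\begin{ques}
Given a connected finite complex $K$, for which $j$ is $\Sigma^jK$ a spine?
\end{ques}

They call $K$ \emph{periodic}, with period $p>0$, if the set of such $j$ contains an infinite arithmetic progression of difference $p$. Their results concern \emph{stably parallelizable} $X$, meaning that $\Sigma^\ell\beta$ is null for some $\ell$. One then says that the top cell falls off after $\ell$ suspensions. Let $\phi(k)$ count the integers in $\{1,\dots,k\}$ that are congruent to $0,1,2$ or $4$ modulo $8$. Theorem A of \cite{KR2} says that if the top cell falls off after $\ell\ge2$ suspensions, then $\Sigma^jK$ is a spine for $j=2^{\phi(\ell-1)}$.

The structure responsible for this is a \emph{quadratic duality}. This is a stable map from $S^d$ to the quadratic construction $D_2K$ whose composite with the transfer $\tr\colon D_2K\to K\wedge K$ is an $S$-duality. Stably parallelizable complexes give rise to quadratic dualities, and conversely after enough suspensions \cite{KR2}. This leaves open what happens for other Poincar\'e complexes, and whether periodicity can have any other cause.

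Our first theorem has no hypothesis on the Spivak fibration. Put $J(w)=2^{\phi(w)}$ for $w\ge1$, and $J(0)=2$.

\begin{bigthm}\label{A}
For each $w\ge0$ there is an integer $d(w)$ with the following property. Let $X$ be an $(r-1)$-connected Poincar\'e complex of dimension $d=2r+w\ge d(w)$, with spine $K$. Assume that there is no $i$ with
\[
2^i-w\le d\le 2^i+2 .
\]
Then
\begin{enumerate}
\item $K$ is the spine of a stably parallelizable Poincar\'e complex with the same cohomology ring as $X$, and so has a quadratic duality;
\item $\Sigma^jK$ is a spine for every $j\ge0$ divisible by $J(w)$.
\end{enumerate}
\end{bigthm}

Now fix a connected finite complex $K$ with $\tilde H_*(K)\ne0$. Let $r$ be the least degree in which $\tilde H_*(K;\Z)$ is non-zero. Let $r+w$ be the greatest degree in which $\tilde H^*(K;\Z)$ is non-zero, and put $d=2r+w$. Let $\mathcal Q(K)$ be the set of $j\ge0$ for which there is a quadratic duality $S^{d+2j}\to D_2\Sigma^jK$.

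\begin{bigthm}\label{B}
The set $\mathcal Q(K)$ is a union of residue classes modulo $J(w)$. For all sufficiently large $j$ the following hold.
\begin{enumerate}
\item If $j\in\mathcal Q(K)$, then $\Sigma^jK$ is a spine.
\item If $j\notin\mathcal Q(K)$ and $\Sigma^jK$ is a spine, then $2^i-w\le d+2j\le 2^i$ for some $i$.
\end{enumerate}
\end{bigthm}

Thus $J(w)$ problems in stable homotopy settle the Question, except for $O(\log x)$ of the integers $j\le x$.

\begin{bigcor}\label{C}
The following are equivalent.
\begin{enumerate}
\item $K$ is periodic.
\item The set of $j$ for which $\Sigma^jK$ is a spine has positive upper density.
\item Some suspension of $K$ has a quadratic duality.
\end{enumerate}
When they hold, the least period of $K$ is a power of two dividing $J(w)$.
\end{bigcor}

Next, the number of suspensions in \cite[Thm.~A]{KR2} is best possible for every $\ell\ge2$. This remains so if the new complex is not required to be stably parallelizable.

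\begin{bigthm}\label{D}
Let $\ell\ge2$, and let $j>0$ be an integer not divisible by $2^{\phi(\ell-1)}$. Then there is a Poincar\'e complex whose top cell falls off after $\ell$ suspensions and whose spine $K$ has the property that $\Sigma^jK$ is not a spine.
\end{bigthm}

One might hope that the exceptions in Theorem \ref{B}(2) are finite in number, as they are for spheres. One might at least hope that a complex with infinitely many spines among its suspensions is periodic. Both statements are false.

\begin{bigthm}\label{E}
Let $K=(S^{13}\cup_\nu D^{17})\vee(S^{10}\cup_{\eta^2\sigma}D^{20})$. For all sufficiently large $j$, the complex $\Sigma^jK$ is a spine if and only if $j+16$ is a power of two.
\end{bigthm}

These results rest on a desuspension theorem. Say that a finite based complex or finite spectrum has \emph{type $[s,t]$} if all its cells, other than the basepoint, have dimensions between $s$ and $t$.

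\begin{bigthm}\label{F}
Fix $w,c\ge0$. Let $s$ be sufficiently large, and put $m=2s+c$. Assume that there is no $i$ with $2^i-c-2\le m\le 2^i$. Then
\[
\pi_m(A)\longrightarrow\pi_m^{\st}(A)
\]
is onto for every complex $A$ of type $[s,s+w]$. If $A$ is only allowed to run through the suspensions of one complex, the excluded range may be reduced to $2^i-c-2\le m\le 2^i-2$.
\end{bigthm}

For example, fix $c$ and let $N$ be large. Then the whole $N$-stem desuspends to $S^{N-c}$, unless $2^i-1\le N\le 2^i-1+c/2$ for some $i$.

\begin{rems}
(1). The proofs use compactness and give no explicit value for $d(w)$. Theorem \ref{A} complements \cite[Thm.~A]{KR2} but does not contain it, since the latter needs no connectivity.

(2). We do not decide in general what happens inside the exceptional ranges. For spheres this is already the Hopf invariant one problem. We do not know whether the exceptions in Theorem \ref{B}(2) always consist of a finite set together with finitely many full sequences $d+2j=2^i-e$, $i\gg0$.
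\end{rems}

\subsection*{The relationship with earlier work}
For spheres, the case $c=0$ of Theorem \ref{F} is Adem's restriction on Hopf invariant one \cite{Adem}. For spheres and small $c$, much finer information is in \cite{Mah67,GM}. Akhmet'ev \cite{Akh} studies desuspension in the stems $2^i-2$ by geometric methods. The positive half of Theorem \ref{E} depends on Mahowald's family $\eta_i$ \cite{Mah77}, and exponential periodicity due to Mahowald is already discussed in \cite{KR1}. What is new in Theorem \ref{E} is that all other large $j$ are excluded.

The relation between Lin's theorem and the EHP sequence is part of the theory of the root invariant \cite{MR}. We obtain degree bounds by squaring a stable map equivariantly, an idea of Jones \cite{Jones}. The use of the three real characters of the Klein four-group in \S4 is analogous to the Bullett--Macdonald form of the Adem relations \cite{BM}.

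\begin{out}
Section 2 collects what we need about quadratic dualities. Section 3 uses the Segal conjecture to show that smashing with a certain class $\iota_W$ loses no information in a range. Section 4 shows that this smash product vanishes away from the powers of two. Theorem \ref{F} is proved in \S5. Theorems \ref{A} and \ref{B} and Corollary \ref{C} are proved in \S6, and Theorems \ref{D} and \ref{E} in \S7.
\end{out}

\section{Quadratic duality and James periodicity}

Let $G$ be the group of order two, $\alpha$ its sign representation, and $a\colon S^0\to S^\alpha$ the inclusion. Let $\xi$ be the canonical line bundle over $\RP^\infty$. For $k\in\Z$ put $P_k=(S^{k\alpha})_{hG}$. This is the Thom spectrum of $k\xi$, and $P_k^n$ denotes its $n$-skeleton. The map $a$ induces the collapse $P_k\to P_{k+1}$. For $z\in\pi_*(F\wedge P_k)$ and $k'\ge k$, we write $z_{k'}$ for the image of $z$ in $\pi_*(F\wedge P_{k'})$. When $k$ is odd, the homotopy groups of $P_k$ are finite $2$-groups.

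A $G$-spectrum $M$, with geometric fixed points $\Phi M$, has a natural cofiber sequence
\begin{equation}\label{iso}
M_{hG}\to M^G\to\Phi M\xrightarrow{\ \partial\ }\Sigma M_{hG}.
\end{equation}

The group $\widetilde{KO}(\RP^l)$ is cyclic of order $2^{\phi(l)}$, generated by $\xi-1$ \cite{AdamsVF}. Suppose that $2^{\phi(l)}$ divides $n$. A stable trivialization of $n\xi$ over $\RP^l$ then gives the James periodicity isomorphism
\begin{equation}\label{james}
\pi_{t+n}\big((S^{n\alpha}\wedge M)_{hG}\big)\cong\pi_t(M_{hG}).
\end{equation}
It is defined, and natural, for $M$ whose underlying spectrum is $(t-l)$-connected.

\subsection*{The stable Hopf invariant}
Let $f\colon Y\to A$ be a stable map of based complexes. Its Hopf invariant $h(f)\in\{Y,D_2A\}$ is the unique class whose image among equivariant stable maps $Y\to A\wedge A$ is
\[
(f\wedge f)\circ\Delta_Y-\Delta_A\circ f
\]
(see \cite{Crabb}, \cite[\S7]{KR2}, \cite{Klein}). We have $D_2\Sigma^jA=\Sigma^j(S^{j\alpha}\wedge A\wedge A)_{hG}$, and the diagonal of $S^j$ is $\Sigma^ja^j$. The definition therefore gives
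\begin{equation}\label{susp}
h(\Sigma^jf)=a^j\,h(f).
\end{equation}

Put $D_2^\ell A=S(\ell\alpha)_+\wedge_G(A\wedge A)$. Suppose that $A$ is $(r-1)$-connected and that $m\le 3r-3$. By \cite{Milgram} there are isomorphisms
\begin{equation}\label{milgram}
\pi_m(\Omega^\ell\Sigma^\ell A,A)\cong\pi_m^{\st}(D_2^\ell A),\qquad 1\le\ell\le\infty,
\end{equation}
compatible as $\ell$ increases. For $\ell=\infty$ the isomorphism is induced by the Segal--Snaith Hopf invariant, which equals $h$ \cite[Thm.~B]{Klein}. In particular, $f\in\pi_m^{\st}(A)$ comes from $\pi_m(A)$ if and only if $h(f)=0$.

Suppose that $A$ is simply connected of dimension less than $d$, and let $X=A\cup_\beta D^d$. A stable null homotopy of $\beta$ is an element of $\pi_d(\Omega^\infty\Sigma^\infty A,A)$. It determines a stable retraction $\rho\colon X\to A$ and a factorization of $h(\rho)$ through a class $\psi\colon S^d\to D_2A$. We have $\tr h(\rho)=(\rho\wedge\rho)\Delta_X-\Delta_A\rho$ and $\rho_*[X]=0$. So $\tr\psi$ represents the cup product pairing of $X$ in homology. This gives the criterion of \cite[Prop.~2.1]{KR2}:
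\begin{equation}\label{crit}
\text{$X$ is a Poincar\'e complex if and only if $\psi$ is a quadratic duality.}
\end{equation}

The next lemma is essentially contained in \cite{KR2}.

\begin{lem}\label{quad}
Let $A$ have type $[r,r+w]$, and put $d=2r+w$.
\begin{enumerate}
\item Let $j$ be divisible by $J(w)$. Then $A$ has a quadratic duality of dimension $d$ if and only if $\Sigma^jA$ has one of dimension $d+2j$.
\item Suppose that $A$ is a space with a quadratic duality of dimension $d$, and that $d\le 3r-3$. Then $A$ is the spine of a $d$-dimensional Poincar\'e complex whose top cell falls off after $w+1$ suspensions.
\end{enumerate}
\end{lem}

\begin{proof}
If $l\ge w$, every element of $\pi_d^{\st}(D_2A)$ comes from $D_2^{l+1}A$, because the quotient is $d$-connected. So (2) follows from \eqref{milgram} and \eqref{crit}.

For (1), take $l=\max(w,1)$. A stable trivialization of $j\xi$ over $\RP^l$ gives $D_2^{l+1}\Sigma^jA\simeq\Sigma^{2j}D_2^{l+1}A$. The transfer is the composite
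\[
D_2^{l+1}A\to S^l_+\wedge A\wedge A\to A\wedge A .
\]
Under the equivalence, the transfer for $\Sigma^jA$ becomes the same composite, except that the projection $S^l_+\to S^0$ is replaced by another stable map of degree $\pm1$ on each point. Since $l\ge1$, the two maps $S^l_+\to S^0$ agree up to sign after smashing with $H\Z$. So the transfers agree up to sign in homology, and homology detects $S$-dualities.
\end{proof}

\section{Inverse limits of truncated projective spaces}

Apply $\partial$ in \eqref{iso} to the unit of $\Phi(S^{-k\alpha})=S^0$. This defines classes
\[
\iota_k\in\pi_{-1}(P_{-k}),\qquad k\in\Z .
\]
They are compatible with the collapse maps, and they vanish for $k\le0$. Lin's theorem \cite{Lin} says that they identify $\holim_kP_{-k}$ with the $2$-completion of $S^{-1}$.

The following lemma will make our estimates independent of the complex under study.

\begin{lem}\label{tower}
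Let $E_1\leftarrow E_2\leftarrow\cdots$ be a tower of spectra, and let $g\colon E_1\to Z$ be a map. Assume that all homotopy groups of the $E_k$ and of $Z$ are finite $2$-groups. Assume also that each homotopy group of $E=\holim E_k$ is finitely generated over $\Zt$, and that $g$ is null on $E$. Then for any $s\le t$ there is a $k$ such that every composite $Y\to E_k\to Z$, with $Y$ of type $[s,t]$, is null.
\end{lem}

\begin{proof}
The tower of finite groups $\{\pi_nE_k\}_k$ has limit $\pi_nE$, and so is pro-isomorphic to $\{\pi_nE/2^e\}_e$. Since $\colim_eH^*(H\Z/2^e;\F)=H^*(H\Zt;\F)$, it follows that
\[
\colim_kH^*(H\pi_nE_k;\F)\cong H^*(H\pi_nE;\F).
\]
Let $\tau$ denote the Postnikov section in degrees $s$ through $t$. Induction over the Postnikov towers of both variables gives $\colim_k[\tau E_k,\tau Z]\cong[\tau E,\tau Z]$. Hence $\tau E_k\to\tau Z$ is null for some $k$. A map $Y\to E_k$ lifts to $\tau_{\ge s}E_k$, and $[Y,\tau_{\ge s}Z]\to[Y,\tau Z]$ is injective. The result follows.
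\end{proof}

\begin{lem}\label{moore}
Let $k>0$ be odd, and let $\bar\iota\colon\Sigma^{-1}S/2^e\to P_{-k}$ extend $\iota_k$. Given $u$ and $\epsilon$, there is a $k'\ge k$ such that, for every $F$ of type $[0,u]$, the image of
\[
\pi_\epsilon(F\wedge P_{-k'})\to\pi_\epsilon(F\wedge P_{-k})
\]
is contained in the image of $1\wedge\bar\iota$. For a single $F$, one can choose $k'$ so that it is contained in the image of $1\wedge\iota_k$.
\end{lem}

\begin{proof}
For the first statement, apply Lemma \ref{tower} and Lin's theorem. Take $Z$ to be the cofiber of $\bar\iota$ and $Y=\Sigma^\epsilon DF$, where $D$ denotes the Spanier--Whitehead dual. For the second, the groups $\pi_\epsilon(F\wedge P_{-k'})$ with $k'$ odd are finite, and their inverse limit is $\pi_{\epsilon+1}(F)\otimes\Zt$.
\end{proof}

\subsection*{Two-adic indices}
Since $\widetilde{KO}(\RP^\infty)\cong\Zt$, the stable bundle $\lambda(\xi-1)$ is defined for every $\lambda\in\Zt$. Let $T(\lambda,k)$ be the Thom spectrum of $\lambda(\xi-1)-k\xi$. These spectra form a tower in $k$, and $T(N,k)=\Sigma^{-N}P_{N-k}$ for $N\in\Z$. The homotopy groups of $T(\lambda,k)$ are finite $2$-groups when $\lambda-k$ is odd.

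Let $\A_n$ be the subalgebra of the Steenrod algebra $\A$ generated by $\Sq^1,\dots,\Sq^{2^n}$, and let $P=\F[x,x^{-1}]$. We use the following calculation of Lin, Davis, Mahowald and Adams \cite[\S1]{LDMA}; see also \cite{AGM}. For $n\ge1$ there is an isomorphism
\begin{equation}\label{ldma}
\Tor^{\A_n}_{s,t}(\F,P)\cong\bigoplus_{j\equiv-1\ (2^{n+1})}\Tor^{\A_{n-1}}_{s,t-j}(\F,\F).
\end{equation}
For $n'\ge n$, the map to $\Tor^{\A_{n'}}_{s,t}(\F,P)$ annihilates the summands with $j\not\equiv-1$ modulo $2^{n'+1}$.

\begin{lem}\label{adic}
If $\lambda\in\Zt$ is not an integer, then $\holim_kT(\lambda,k)$ is contractible.
\end{lem}

\begin{proof}
The module $M=\colim_kH^*(T(\lambda,k);\F)$ has a basis $x^iU$, $i\in\Z$, with $\Sq^t(x^iU)=\binom{\lambda+i}{t}x^{i+t}U$. The homotopy limit is $2$-complete. There is a spectral sequence converging strongly from $\Ext_\A(M,\F)$ to its homotopy groups \cite[7.1]{CMP}, \cite[Prop.~2.2]{LNR}. So it is enough to show that
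\[
\Tor^\A_{s,t}(\F,M)=\colim_n\Tor^{\A_n}_{s,t}(\F,M)
\]
is zero.

Fix $n,s,t$. The group $\Tor^{\A_{n-1}}_{s,u}(\F,\F)$ is non-zero for only finitely many $u$. As $\lambda$ is not an integer, we can choose $n'\ge n$ so that $\lambda\not\equiv u-t-1$ modulo $2^{n'+1}$ for each of these $u$. Choose an integer $N\equiv\lambda$ modulo $2^{n'+1}$. Then $M\cong\Sigma^{-N}P$ as $\A_{n'}$-modules. By \eqref{ldma}, the non-zero summands of $\Tor^{\A_n}_{s,t}(\F,M)$ have $j=t+N-u$. None of these is congruent to $-1$ modulo $2^{n'+1}$, so the whole group dies over $\A_{n'}$.
\end{proof}

\subsection*{The Klein four-group}
Let $V=G\times G$. Let $\alpha_1,\alpha_2$ be the sign representations of the two factors, and put $\alpha_3=\alpha_1\otimes\alpha_2$. Write $a_i\colon S^0\to S^{\alpha_i}$ for the inclusion and $H_i$ for the kernel of $\alpha_i$. The Segal conjecture \cite{AGM,Carlsson} says that, for a finite $2$-group $\Gamma$ and a finite $\Gamma$-spectrum $M$, the map $M^\Gamma\to M^{h\Gamma}$ is a $2$-adic equivalence.

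\begin{lem}\label{four}
The maps $1\wedge\iota_k$ exhibit $\holim_kP_{-k}$ as a wedge summand of $\holim_k\Sigma P_{-k}\wedge P_{-k}$. The other summand is the $2$-completion of $P_0$.
\end{lem}

\begin{proof}
We complete everything at $2$. If $U\ne0$ is a representation of $\Gamma$, then $S^{\infty U}$ is non-equivariantly contractible. So $\holim_k(S^{-kU})^{h\Gamma}$ is contractible, and by the Segal conjecture so is $\holim_k(S^{-kU})^\Gamma$.

Let $M_k=S^{-k\alpha_1-k\alpha_2}$, and let $\mathcal F$ be the family $\{1,H_1,H_3\}$. There are cofiber sequences, natural in $k$,
\begin{gather*}
(E\mathcal F_+\wedge M_k)^V\to M_k^V\to(\Phi^{H_2}M_k)^{V/H_2}=(S^{-k\alpha})^G,\\
(M_k)_{hV}\to(E\mathcal F_+\wedge M_k)^V\to(\Phi^{H_1}M_k)_{hV/H_1}\vee(\Phi^{H_3}M_k)_{hV/H_3}.
\end{gather*}
The first shows that $\holim_k(E\mathcal F_+\wedge M_k)^V$ is contractible. So the boundary map of the second,
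\[
P_{-k}\vee P_0\to\Sigma P_{-k}\wedge P_{-k},
\]
is an equivalence in the limit. Its first component is the boundary map for the smaller family $\{1,H_1\}$. The cofiber sequence for that family is the smash product of $P_{-k}$ with the sequence \eqref{iso} for $S^{-k\alpha}$. Hence the first component is $\pm1\wedge\iota_k$.
\end{proof}

\begin{prop}\label{detect}
Given $u,c\ge0$, there is an odd integer $W\ge c$ with the following property. Let $N$ be any integer, let $F$ have type $[0,u]$, and let $y\in\pi_N(F\wedge P_{N-W})$. If
\[
y\wedge\iota_W=0\quad\text{in }\pi_{N-1}(F\wedge P_{N-W}\wedge P_{-W}),
\]
then $y_{N-c}=0$.
\end{prop}

\begin{proof}
For $W\ge c$, let $U_W\subset\Zt$ be the set of $\lambda$ with the following property: for every $F$ of type $[0,u]$, each $y\in\pi_0(F\wedge T(\lambda,W))$ with $y\wedge\iota_W=0$ dies in $\pi_0(F\wedge T(\lambda,c))$. Clearly $U_W\subset U_{W+1}$. The three groups involved, and the maps between them, depend only on the restriction of $\lambda(\xi-1)$ to $\RP^{2W+1}$. So $U_W$ is open. Since $\Zt$ is compact, it suffices to show that each $\lambda$ lies in some $U_W$.

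Suppose that $\lambda\notin\Z$. Regard $y$ as a map $DF\to T(\lambda,W)$. Apply Lemmas \ref{tower} and \ref{adic} to the tower of those $T(\lambda,k)$ with $k\ge c$ and $\lambda-k$ odd, taking $Z$ to be its first term. We find that for large $W$ every $y$ dies in $T(\lambda,c)$.

Suppose that $\lambda=N\in\Z$. For odd $k$, let $E_k$ be the fiber of $1\wedge\iota_k\colon P_{-k}\to\Sigma P_{-k}\wedge P_{-k}$. By Lemma \ref{four}, $\holim E_k$ is the $2$-completion of $\Sigma^{-1}P_0$, and its map to $\holim P_{-k}$ is null. Apply Lemma \ref{tower} with $Z=P_{-k_0}$, where $k_0$ is odd and $-k_0\le N-c$. We obtain a $k$, independent of $F$, such that each map $\Sigma^NDF\to P_{-k}$ annihilated by $1\wedge\iota_k$ dies in $P_{N-c}$. Hence $N\in U_W$ for $W\ge k+|N|$.
\end{proof}

\section{A Wu relation in stable homotopy}

In this section $K$ is a based finite complex of dimension at most $u$, and $b=2u+1$.

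\begin{lem}\label{kappa}
There is an equivariant stable map $\kappa\colon K\wedge K\to S^{b\alpha}\wedge K$ such that $(1\wedge\Delta_K)\circ\kappa=a^b$. It induces the identity on geometric fixed points.
\end{lem}

\begin{proof}
The cofiber $L$ of $\Delta_K$ has the equivariant homotopy type of a based free $G$-complex of dimension at most $2u$. The spectrum $S^{b\alpha}\wedge L$ is non-equivariantly $2u$-connected, so $a^b\colon L\to S^{b\alpha}\wedge L$ is null. Therefore $a^b\colon K\wedge K\to S^{b\alpha}\wedge K\wedge K$ lifts through $1\wedge\Delta_K$. The last statement follows on applying $\Phi$.
\end{proof}

We identify $P_p\wedge P_{-q}$ with $(S^{p\alpha_1-q\alpha_2})_{hV}$.

\begin{lem}\label{wu}
Let $0\le p\le N<n$ and $q\le N+1-b$. Then every $z\in\pi_N(K\wedge P_p)$ satisfies
\[
a_3^n\,(z\wedge\iota_q)=0\quad\text{in }\pi_{N-1}\big(K\wedge(S^{p\alpha_1-q\alpha_2+n\alpha_3})_{hV}\big).
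\]
\end{lem}

\begin{proof}
Let $B=\RP^{n-1-p}$, so that $P_p^{n-1}$ is the Thom space $B^{p\xi}$. Since $N<n$, the class $z$ comes from a class in $\pi_N(K\wedge B^{p\xi})$, which we also call $z$. Its smash square is an equivariant stable map
\[
S^{N+N\alpha}\to(K\wedge K)\wedge(B^{p\xi}\wedge B^{p\xi})
\]
with geometric fixed points $z$.

The normal bundle of the diagonal in $B\times B$ is $TB\otimes\alpha$, and $TB\oplus1\cong(n-p)\xi$. Along the diagonal, $p\xi\times p\xi$ restricts to $p\xi\oplus(p\xi\otimes\alpha)$. So the Pontryagin--Thom collapse gives an equivariant map
\[
S^\alpha\wedge B^{p\xi}\wedge B^{p\xi}\to B^{p\xi\oplus(n\xi\otimes\alpha)}
\]
which is the identity on fixed points. Compose the smash square with this map, with $\kappa$, and with $a^{N+1-b-q}$. The result is an equivariant stable map
\[
S^N\to M:=S^{-q\alpha}\wedge K\wedge B^{p\xi\oplus(n\xi\otimes\alpha)}
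\]
whose geometric fixed point map is $z$. By \eqref{iso}, $\partial z=0$ in $\pi_{N-1}(M_{hG})$.

On the other hand, the zero section of $n\xi\otimes\alpha$ gives a map to $M$ from $M_0=S^{-q\alpha}\wedge K\wedge B^{p\xi}$. This map is the identity on geometric fixed points. For $M_0$ we have $\partial z=\pm z\wedge\iota_q$. By naturality, $z\wedge\iota_q$ dies in $M_{hG}$. Finally, the inclusion $B\subset\RP^\infty$ carries $(M_0)_{hG}\to M_{hG}$ to the map $a_3^n$.
\end{proof}

In mod $2$ cohomology, $a_3^n$ is multiplication by $(x_1+x_2)^n$. We next isolate one term of the binomial expansion in stable homotopy.

\begin{prop}\label{vanish}
Given $u$ and an odd $W>0$, there is a constant $C$ with the following property. Suppose that $N>0$ differs from every power of two by more than $C$. Then $N-W\ge b$, and for every $K$ of dimension at most $u$ and every $z\in\pi_N(K\wedge P_b)$ we have $z_{N-W}\wedge\iota_W=0$.
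\end{prop}

\begin{proof}
Let $R=\tau_{\le2W}S$, a commutative ring spectrum. Let $Q>W$ be a power of two such that $Q\xi$ is stably trivial over $\RP^{2W+2}$. The resulting $R$-Thom class extends over $\RP^\infty$, since $\pi_iR=0$ for $i>2W$. Pulling back its Euler class along $\alpha_1,\alpha_2,\alpha_3$ gives classes $e_1,e_2,e_3\in R^Q(BV)$. For a $V$-spectrum $M$, the Thom isomorphism identifies the effect of $a_i^Q$ on $R_*(M_{hV})$ with cap product by $e_i$.

Put $\delta=e_3-e_1-e_2$. Its image in $H^Q(BV;\F)$ is $(x_1+x_2)^Q-x_1^Q-x_2^Q=0$. The group $H^Q(BV;\Z)$ is killed by $2$, so the image of $\delta$ in it is zero as well. Thus $\delta$ lifts to $\tau_{\ge1}R$, which implies $\delta^{2W+1}=0$. The Atiyah--Hirzebruch spectral sequence shows that $\delta$ is killed by a power of two. Now $\binom mt=\frac mt\binom{m-1}{t-1}$. So there is a power of two $Q'$ such that $\binom mt\delta^t=0$ for all $t\ge1$ whenever $Q'$ divides $m$. For such $m$,
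\begin{equation}\label{binom}
e_3^m=(e_1+e_2)^m .
\end{equation}

Take $C=W+b+QQ'$, and let $2^v<N<2^{v+1}$. Then $2^v>N-2^v>C$. Let $n=Qm$ be the least multiple of $QQ'$ that exceeds $N$, and put $i=2^v/Q$. We have $2^v<n<2^{v+1}$, so $\binom mi$ is odd. Set
\[
p=N-W-Qi,\qquad q=W+Q(m-i).
\]
Then $p\ge b$, and $q\le W+N+QQ'-2^v\le N-b$. So Lemma \ref{wu} applies to $z_p$. Let $\zeta$ be the image of $z_p\wedge\iota_q$ in $R$-homology. By the lemma and \eqref{binom},
\[
\sum_{t=0}^m\binom mt\,e_1^te_2^{m-t}\cap\zeta=0 .
\]
Under the Thom isomorphism, $e_1^te_2^{m-t}\cap\zeta$ is the Hurewicz image of
\[
z_{N-W+Q(t-i)}\wedge\iota_{W+Q(t-i)} .
\]
Recall that $Q>W$. For $t>i$ the first factor vanishes, as it lies in $\pi_N$ of an $N$-connected spectrum. For $t<i$ the second factor vanishes, as its index is negative. Hence an odd multiple of $z_{N-W}\wedge\iota_W$ has zero Hurewicz image.

The spectrum $K\wedge P_{N-W}\wedge P_{-W}$ is $(N-2W-1)$-connected. So its Hurewicz map to $R$-homology is injective in degree $N-1$. Its homotopy groups are $2$-groups, because $W$ is odd. Therefore $z_{N-W}\wedge\iota_W=0$.
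\end{proof}

Propositions \ref{detect} and \ref{vanish} together give the following.

\begin{thm}\label{stable}
Given $u,c\ge0$, there is a constant $C$ such that
\[
\pi_N(K\wedge P_b)\to\pi_N(K\wedge P_{N-c})
\]
is zero whenever $\dim K\le u$ and $N>0$ differs from every power of two by more than $C$. \qed
\end{thm}

\section{Proof of Theorem \ref{F}}

By Freudenthal's theorem we may write $A\simeq\Sigma^jK$, where $K$ has type $[r,r+w]$ and $r=w+2$. For the last assertion of the theorem we instead take a fixed $K$ of type $[r,r+w]$, with $r\ge2$. Put $u=r+w$, $b=2u+1$ and
\[
N=m-j=j+2r+c .
\]
For large $s$ we have $m\le3s-3$ and $j\ge b$. By \eqref{milgram}, it is enough to prove that $h(\Sigma^jf)=0$ for every $f\in\pi_N^{\st}(K)$.

Let $z=\kappa_*h(f)\in\pi_N(K\wedge P_b)$. By \eqref{susp} and Lemma \ref{kappa},
\[
h(\Sigma^jf)=(\Delta_K)_*\,z_j\quad\text{in }\pi_N\big((S^{j\alpha}\wedge K\wedge K)_{hG}\big).
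\]
Apply Theorem \ref{stable} with $2r+c$ in place of $c$. It shows that $z_j=0$ unless $N=n+\epsilon$, where $n$ is a power of two and $|\epsilon|\le C$. There are finitely many such $\epsilon$, so we may fix one. Put $j_0=\epsilon-2r-c$. Then
\[
j=n+j_0,\qquad m=2n+\epsilon+j_0 .
\]
The hypothesis on $m$, taken with $2^i=2n$, says that one of the following holds:
\begin{enumerate}
\item[(i)] $\epsilon+1<r$;
\item[(ii)] $\epsilon+j_0>0$, or, when $K$ is fixed, $\epsilon+j_0>-2$.
\end{enumerate}

For $k\ge-j_0$, smash the map $a^{k+j_0}\Delta_K$ with $S^{-k\alpha}$ and pass to homotopy orbits. This gives
\[
\Theta_k\colon\pi_\epsilon(K\wedge P_{-k})\to\pi_\epsilon\big((S^{j_0\alpha}\wedge K\wedge K)_{hG}\big).
\]
If $n$ is large compared with $k$, then $z_{n-k}$ is defined, and \eqref{james} identifies $h(\Sigma^jf)$ with an element of the image of $\Theta_k$. It therefore suffices to find one $k'$, valid for all the complexes $K$ under consideration, with $\Theta_{k'}=0$.

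Choose an odd $k>0$ with $k+j_0>|\epsilon|+1$, and take $k'$ from Lemma \ref{moore}. Suppose that $y\in\pi_\epsilon(K\wedge P_{-k})$ comes from $P_{-k'}$. Dualizing the conclusion of that lemma, we have $y=(x\wedge1)y'$ for a stable map $x\colon M\to K$ and a class $y'\in\pi_\epsilon(M\wedge P_{-k})$. Here $M=S^\epsilon\cup_{2^e}D^{\epsilon+1}$ in general, and $M=S^{\epsilon+1}$ when $K$ is fixed.

In case (i), $x$ is null, so $y=0$. Otherwise $\epsilon\ge r-1\ge1$, so $M$ is a space. The class $a^{k+j_0}h(x)$ vanishes because $k+j_0>\dim M$. Hence
\[
a^{k+j_0}\Delta_K\circ x=(x\wedge x)\circ a^{k+j_0}\Delta_M
\]
as equivariant stable maps. It follows that $\Theta_k(y)$ lies in the image of
\[
\pi_\epsilon\big((S^{j_0\alpha}\wedge M\wedge M)_{hG}\big).
\]
The bottom cell of this spectrum has dimension $j_0+2\epsilon$ in general, and $j_0+2\epsilon+2$ when $K$ is fixed. By (ii) the group is zero. Thus $\Theta_{k'}=0$. \qed

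\section{Proof of Theorems \ref{A} and \ref{B}}

\begin{lem}\label{correct}
Let $A$ be a connected finite complex with $\dim A\le d-3$, and suppose that $\pi_{d-2}(A)\to\pi_{d-2}^{\st}(A)$ is onto. If $X=\Sigma A\cup_\beta D^d$ is a Poincar\'e complex, then $\Sigma A$ is the spine of a stably parallelizable Poincar\'e complex with the same cohomology ring as $X$.
\end{lem}

\begin{proof}
Choose $\beta'\in\pi_{d-2}(A)$ such that $\gamma=\beta-\Sigma\beta'$ is stably null. Let $X'$ and $Y$ be the mapping cones of $\Sigma\beta'$ and $\gamma$. The complexes $X$, $X'$ and $Y$ all map to
\[
\Sigma A\cup_\beta D^d\cup_{\Sigma\beta'}D^d
\]
by maps extending the identity of $\Sigma A$. In the homology of this space, $[Y]=[X]-[X']$. Since $X'$ is a suspension, cap product with $[X']$ is zero in degrees strictly between $0$ and $d$. So $[X]$ and $[Y]$ define the same cap products in these degrees. As $Y$ is simply connected, it is a Poincar\'e complex, and it has the cohomology ring of $X$.
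\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Poincar\'e duality, $K$ is homotopy equivalent to a complex of type $[r,r+w]$. For large $r$ it is a suspension $\Sigma A$, with $A$ of type $[r-1,r-1+w]$. Apply Theorem \ref{F} with $s=r-1$ and $c=w$, so that $m=d-2$. The excluded range becomes $2^i-w\le d\le2^i+2$. Statement (1) now follows from Lemma \ref{correct} and \eqref{crit}. Statement (2) follows from (1) and Lemma \ref{quad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $j\ge1$ the space $\Sigma^jK$ is simply connected, and is equivalent to a complex of type $[r+j,r+j+w]$. The suspension spectrum of $K$ has type $[r,r+w]$. So the first assertion and (1) follow from Lemma \ref{quad}.

Suppose that $\Sigma^jK$ is the spine of a Poincar\'e complex. Duality matches its lowest homology group with its highest cohomology group, so the dimension of that complex is $d+2j$. Apply the last assertion of Theorem \ref{F} to $A=\Sigma^{j-1}K$, with $c=w$ and $m=d+2j-2$. Together with Lemma \ref{correct} and \eqref{crit}, it shows that $j\in\mathcal Q(K)$ unless $2^i-w\le d+2j\le2^i$ for some $i$.
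\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Clearly (1) implies (2). The exceptions in Theorem \ref{B} have density zero, so (2) implies (3). Theorem \ref{B} also shows that (3) implies (1).

Suppose that $\Sigma^jK$ is a spine for all large $j\equiv j_1$ modulo $p$. Each residue class modulo $J(w)$ that meets this progression meets it in a set of positive density, and so lies in $\mathcal Q(K)$. Hence $\mathcal Q(K)$ contains the class of $j_1$ modulo $\gcd(p,J(w))$. This greatest common divisor is therefore also a period.
\end{proof}

\section{Proof of Theorems \ref{D} and \ref{E}}

Let $\gamma\in\pi_{k-1}^{\st}$, where either $k\ge2$, or $k=1$ and $\gamma=\pm2$. Put $C_n(\gamma)=S^n\cup_\gamma D^{n+k}$. Let $\gamma[n]\in\pi_{n+k-1}(P_n)$ be the image of $\gamma$ under the inclusion of the bottom cell.

\begin{lem}\label{twocell}
$C_n(\gamma)$ has a quadratic duality of dimension $d=2n+k$ if and only if $\gamma[n]=0$.
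\end{lem}

\begin{proof}
The spectrum $D_2C_n(\gamma)$ is filtered in three stages. The first is $D_2S^n=\Sigma^nP_n$. The second is obtained by attaching a $d$-cell along $\pm\gamma[n]$. The last quotient is $D_2S^{n+k}$, which is $d$-connected. So each $\psi\in\pi_d^{\st}(D_2C_n(\gamma))$ comes from the second stage, where it has some degree $t$ on the new cell. The degrees that occur are those with $t\gamma[n]=0$.

Let $x$ and $y$ be the two cells of $C_n(\gamma)$. Then $\tr\psi$ is represented by the cycle $t(x\otimes y\pm y\otimes x)$. For $k\ge2$ this is a duality exactly when $t=\pm1$. For $k=1$ it is a duality exactly when $t$ is odd, and in that case $\pi_n(P_n)$ has no odd torsion. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We use Adams' theorem on vector fields \cite{AdamsVF} in the following form: the top cell of $P_{m-k}^m$ splits off stably if and only if $2^{\phi(k)}$ divides $m+1$.

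Let $k$ be least such that $2^{\phi(k)}$ does not divide $j$. Then $1\le k\le\ell-1$, and $j$ is an odd multiple of $2^{\phi(k-1)}=2^{\phi(k)-1}$. Choose a large $n$ with $n+k+1\equiv j$ modulo $2^{\phi(k)}$. The top cell splits off $P_{n+1}^{n+k}$ but not off $P_n^{n+k}$. So its attaching map is the image of a class $\gamma$ on the bottom cell, and this image is non-zero in $\pi_{n+k-1}(P_n^{n+k-1})$. If $k=1$, then $\gamma=\pm2$.

Put $K=C_n(\gamma)$. By construction $\gamma[n]=0$. By Lemmas \ref{twocell} and \ref{quad}, $K$ is the spine of a Poincar\'e complex whose top cell falls off after $k+1\le\ell$ suspensions.

Now let $n'=n+j$. James periodicity gives $P_{n'}^{n'+k-1}\simeq\Sigma^jP_n^{n+k-1}$, by an equivalence of degree $\pm1$ on the bottom cell. So $\gamma$ has non-zero image in the homotopy of $P_{n'}^{n'+k-1}$. The next cell splits off, because $2^{\phi(k)}$ divides $n'+k+1$. Hence $\gamma[n']\ne0$, and $\Sigma^jK$ has no quadratic duality. We may choose $n$ so that $2n'+k\ge d(k)$ and $2n'+k$ lies in none of the ranges excluded in Theorem \ref{A}. Then $\Sigma^jK$ is not a spine.
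\end{proof}

For Theorem \ref{E} we need a small calculation; compare the orders of Whitehead products in \cite{GM}. Here $\nu$ generates $\pi_3^{\st}\cong\Z/24$.

\begin{lem}\label{calc}
\begin{enumerate}
\item If $\nu[n]=0$, then $n\equiv7$ modulo $8$.
\item If $m\equiv2$ modulo $4$, then $\eta^2\sigma[m]=0$.
\item If $m\equiv0$ modulo $4$, then $\eta^2\sigma[m]\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The inclusion of the bottom cell extends to a stable map $C_n(\nu)\to P_n$. The class $\Sq^4x^n$ pulls back non-trivially. So $\binom n4$ is odd, and $x^{n+4}$ is in the image of neither $\Sq^1$ nor $\Sq^2$. These conditions force $n\equiv7$ modulo $8$.

(2). The $(m+2)$-cell of $P_m$ is attached to $S^m\vee S^{m+1}$ by $(\eta,\pm2)$. Composing with $\eta$ gives $\eta^2[m]=0$.

(3). We use $2$-local $KO$-theory and its stable Adams operation $\psi^3$. The class $\eta^2\sigma$ generates the image of $J$ in its stem, and is detected by the real $e$-invariant \cite{AdamsJ4}. Explicitly, the kernel of restriction from $\widetilde{KO}{}^m(C_m(\eta^2\sigma))$ to the bottom cell is $\Z/2$, and $\psi^3g\ne g$ whenever $g$ restricts to $1$.

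The bundle $m\xi$ is spin. Its Thom class $U$ satisfies $\psi^3U=\rho U$, where $\rho$ is the normalized cannibalistic class \cite{AdamsJ2}. As a character of $G$, the class $\rho$ takes the value $1$ at the identity and $3^{-m/2}$ at the other element. Hence
\[
\psi^3U-U=\tfrac12(1-3^{-m/2})(\xi-1)U .
\]
Since $4$ divides $m$, this is twice a class that vanishes on the bottom cell. If $\eta^2\sigma[m]$ were zero, we could pull $U$ back to a class $g$ on $C_m(\eta^2\sigma)$. It would restrict to $1$ and satisfy $\psi^3g=g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
We have $\Sigma^jK=C_n(\nu)\vee C_{n-3}(\eta^2\sigma)$, where $n=j+13$. We must show that, for large $n$, this is a spine if and only if $n+3$ is a power of two. The only possible dimension is $2n+4$.

Suppose that $n=2^i-3$. By Mahowald's theorem \cite{Mah77} (see also \cite{GM}), the Whitehead product of $\nu\in\pi_{n+3}(S^n)$ with the identity of $S^n$ is zero. So the relative Whitehead product of the two cells of $C_n(\nu)$ lifts to $\pi_{2n+3}(C_n(\nu))$. In the mapping cone of such a lift, the product of the generators in degrees $n$ and $n+4$ is a generator \cite{James}. Thus $C_n(\nu)$ is a spine. Since $n-3\equiv2$ modulo $4$, Lemmas \ref{calc}, \ref{twocell} and \ref{quad} show that $C_{n-3}(\eta^2\sigma)$ is a spine too. The connected sum of the two Poincar\'e complexes has spine $\Sigma^jK$.

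Conversely, suppose that $\Sigma^jK$ is a spine. Duality pairs degree $n$ with $n+4$, and degree $n-3$ with $n+7$. Projecting the attaching map to either wedge summand therefore shows that each summand is a spine. In the Poincar\'e complex with spine $C_n(\nu)$, let $x$ generate $H^n(-;\Z/3)$. Then $x^2=0$ and $x\cdot\mathcal P^1x\ne0$. Since $\mathcal P^1(x^2)=(1+(-1)^n)\,x\cdot\mathcal P^1x$, the integer $n$ is odd.

If $n\equiv7$ modulo $8$, then $C_{n-3}(\eta^2\sigma)$ has no quadratic duality, by Lemmas \ref{calc}(3) and \ref{twocell}. Theorem \ref{B} then gives $2^i-10\le2n+4\le2^i$ for some $i$. This is impossible, because $2n+4\equiv2$ modulo $16$.

So $n\not\equiv7$ modulo $8$, and $C_n(\nu)$ has no quadratic duality. Now Theorem \ref{B} gives $2^i-4\le2n+4\le2^i$ for some $i$. As $n$ is odd, $n=2^{i-1}-3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AdamsVF} J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math. \textbf{75} (1962), 603--632.
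\bibitem{AdamsJ2} J.~F. Adams, \emph{On the groups $J(X)$. II}, Topology \textbf{3} (1965), 137--171.
\bibitem{AdamsJ4} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.
\bibitem{AGM} J.~F. Adams, J.~H. Gunawardena and H. Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology \textbf{24} (1985), 435--460.
\bibitem{Adem} J. Adem, \emph{The iteration of the Steenrod squares in algebraic topology}, Proc. Nat. Acad. Sci. U.S.A. \textbf{38} (1952), 720--726.
\bibitem{Akh} P.~M. Akhmet'ev, \emph{A geometrical approach toward stable homotopy groups of spheres. A Desuspension Theorem (revisited)}, arXiv:2304.03485.
\bibitem{BM} S.~R. Bullett and I.~G. Macdonald, \emph{On the Adem relations}, Topology \textbf{21} (1982), 329--332.
\bibitem{Carlsson} G. Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. \textbf{120} (1984), 189--224.
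\bibitem{CMP} J. Caruso, J.~P. May and S.~B. Priddy, \emph{The Segal conjecture for elementary abelian $p$-groups. II}, Topology \textbf{26} (1987), 413--433.
\bibitem{Crabb} M.~C. Crabb, \emph{$\Z/2$-homotopy theory}, London Math. Soc. Lecture Note Ser. 44, 1980.
\bibitem{GM} M. Golasi\'nski and J. Mukai, \emph{Gottlieb groups of spheres}, Topology \textbf{47} (2008), 399--430.
\bibitem{Hodgson} J.~P.~E. Hodgson, problem in \emph{Proceedings of the Northwestern Homotopy Theory Conference (1982)}, Contemp. Math. 19, 1983.
\bibitem{James} I.~M. James, \emph{Note on cup-products}, Proc. Amer. Math. Soc. \textbf{8} (1957), 374--383.
\bibitem{Jones} J.~D.~S. Jones, \emph{Root invariants and cup-$r$-products in stable homotopy theory}, Bull. London Math. Soc. \textbf{17} (1985), 479--483.
\bibitem{Klein} J.~R. Klein, \emph{On the stable Hopf invariant}, arXiv:2603.07854.
\bibitem{KR1} J.~R. Klein and W. Richter, \emph{Poincar\'e duality and periodicity}, Algebr. Geom. Topol. \textbf{11} (2011); arXiv:0707.1353.
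\bibitem{KR2} J.~R. Klein and W. Richter, \emph{Poincar\'e duality and periodicity, II. James periodicity}, arXiv:0812.4988.
\bibitem{Lin} W.~H. Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 449--458.
\bibitem{LDMA} W.~H. Lin, D.~M. Davis, M.~E. Mahowald and J.~F. Adams, \emph{Calculation of Lin's Ext groups}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 459--469.
\bibitem{LNR} S. Lun{\o}e-Nielsen and J. Rognes, \emph{The topological Singer construction}, Doc. Math. \textbf{17} (2012), 861--909.
\bibitem{Mah67} M. Mahowald, \emph{The metastable homotopy of $S^n$}, Mem. Amer. Math. Soc. 72, 1967.
\bibitem{Mah77} M. Mahowald, \emph{A new infinite family in ${}_2\pi_*^s$}, Topology \textbf{16} (1977), 249--256.
\bibitem{MR} M. Mahowald and D.~C. Ravenel, \emph{The root invariant in homotopy theory}, Topology \textbf{32} (1993), 865--898.
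\bibitem{Milgram} R.~J. Milgram, \emph{Unstable homotopy from the stable point of view}, Lecture Notes in Math. 368, Springer, 1974.
\bibitem{Wall} C.~T.~C. Wall, \emph{Poincar\'e complexes. I}, Ann. of Math. \textbf{86} (1967), 213--245.
\end{thebibliography}

\end{document}
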